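# The $A$-amplitude for general real potentials: An exact error term and the Herglotz property

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the theorem of Gesztesy and Simon that the Weyl–Titchmarsh function of $-\frac{d^2}{dx^2}+q$ on $(0,b)$, $b\le\infty$, has the expansion $m(-\kappa^2)\approx-\kappa-\int_0^aA(\alpha)e^{-2\alpha\kappa}\,d\alpha$ for every real, locally integrable $q$. One integration over a triangle gives the error exactly, and the inequality $\operatorname{Im}m(z,x)>0$ then bounds it. No Weyl circles, comparison potentials, or Laplace transforms over a half-line are needed. We also show that the distributional relation between $A$ and the spectral measure follows from the expansion by Liouville's theorem.

## 1. Introduction

Let $0<b\le\infty$, and let $q$ be real-valued with

$$Q(a):=\int_0^a|q(x)|\,dx<\infty\qquad\text{for all }a<b.$$

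Our subject is the equation

$$-u''+qu=zu\qquad\text{on }(0,b).\tag{1.1}$$

If $b$ is a regular or limit circle endpoint, we fix a self-adjoint boundary condition there. This covers all four cases distinguished in [7], and we will not need to separate them.

For $\operatorname{Im}z>0$, let $u(x,z)$ be a nonzero solution of (1.1) which is square integrable and obeys the boundary condition at $b$, if there is one. A basic identity of Weyl theory [6, Ch. 9] reads

$$\operatorname{Im}\big(u'(x,z)\overline{u(x,z)}\big)=\operatorname{Im}(z)\int_x^b|u(y,z)|^2\,dy .$$

Hence $u$ has no zeros, and $m(z,x)=u'(x,z)/u(x,z)$ has the Herglotz property

$$\operatorname{Im}m(z,x)>0,\qquad 0\le x<b.\tag{1.2}$$

The Weyl–Titchmarsh function is $m(z)=m(z,0)$. We write $z=-\kappa^2$ with $\operatorname{Re}\kappa>0>\operatorname{Im}\kappa$, and for $0<\varepsilon<\frac\pi4$ we set

$$\Sigma_\varepsilon=\{\kappa\mid-\tfrac\pi2+\varepsilon<\arg\kappa<-\varepsilon\}.$$

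Our goal is to prove the following result.

**THEOREM 1.1.** *There is a function $A$ on $[0,b)$, integrable on $(0,a)$ for each $a<b$, such that for all $a\in(0,b)$ and all $\varepsilon$,*

$$m(-\kappa^2)=-\kappa-\int_0^aA(\alpha)e^{-2\alpha\kappa}\,d\alpha+o(e^{-2a\operatorname{Re}\kappa})\tag{1.3}$$

*as $\kappa\to\infty$ in $\Sigma_\varepsilon$. The difference $A-q$ is continuous, and*

$$|(A-q)(\alpha)|\le Q(\alpha)^2\exp\Big(\int_0^\alpha Q(x)\,dx\Big)\le Q(\alpha)^2e^{\alpha Q(\alpha)}.\tag{1.4}$$

*Moreover, $A$ on $[0,a]$ is determined by $q$ on $[0,a]$.*

*Remarks.* 1. This contains Theorem 1.1 of Gesztesy and Simon [7]. That theorem has the second bound in (1.4), and its error term is $o(e^{-2a(1-\delta)\operatorname{Re}\kappa})$ for every $\delta>0$. Simon [12] had earlier introduced $A$ and treated finite intervals and potentials essentially bounded below.

2. The expansion (1.3) determines $A$ almost everywhere (see [8, Lemma 3.1]), so the function we construct is the $A$-amplitude of [7], [12].

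The known route to this theorem has two parts. In the first, one takes an integrable potential and writes $m+\kappa$ as a Laplace transform over $(0,\infty)$. Simon [12] does this by rewriting each term of a perturbation series. Avdonin, Mikhaylov, and Rybkin [3] found a simpler linear Volterra equation for $A$, which comes from the wave equation (see also [2]). In that approach one must also identify the transformed wave with the Weyl solution, a point taken up in [11].

In the second part, one shows that cutting off $q$ at $a$ changes $m$ by an exponentially small amount. In [7] this rests on Atkinson's estimates for Weyl circles [1] and on the Riccati equation. Shorter versions appear in [9, Lemma 3.2] and [8, §3]. They use the fractional linear map from $x=a$ to $x=0$ and the growth of a fundamental system of (1.1).

We keep the Volterra equation of [2], [3], but we pair its solution directly with $u(x,z)$ on a bounded triangle. Both the transform over $(0,\infty)$ and the comparison of two operators then drop out. Section 2 constructs $A$, together with a continuous kernel $K$ that does not depend on $\kappa$. The expansion (1.3) comes from the next two results.

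**THEOREM 1.2.** *Let $\kappa\in\mathbb C$, let $u$ be any solution of (1.1) with $z=-\kappa^2$, and put $h(x)=e^{\kappa x}u(x)$. For $0<a<b$,*

$$h'(0)+h(0)\int_0^aA(\alpha)e^{-2\alpha\kappa}\,d\alpha=e^{-2a\kappa}\Big[h'(a)-\int_0^aK(\alpha,a)h'(a-\alpha)\,d\alpha\Big].\tag{1.5}$$

For the Weyl solution with $u(0)=1$, we have $h'(0)=m(-\kappa^2)+\kappa$. Thus (1.5) is an exact formula for the error in (1.3), and it remains only to bound $h'$.

**THEOREM 1.3.** *Let $\operatorname{Re}\kappa>0$ and $\eta:=-\operatorname{Im}\kappa>0$. Put $h(x)=e^{\kappa x}u(x,-\kappa^2)/u(0,-\kappa^2)$. For $0\le x<b$,*

$$|h'(x)|\le\Big(1+\frac{2|\kappa|}{\eta}\Big)e^{Q(x)/\eta}\,|\kappa-m(-\kappa^2)|.\tag{1.6}$$

We prove Theorem 1.2 in Section 3, and Theorems 1.3 and 1.1 in Section 4. Nothing about Weyl theory beyond (1.2) is used there.

The contents of Section 2 are known [2], [3] and are included for completeness. The computation in Section 3 is an instance of Riemann's method for hyperbolic equations. Section 4 has relatives in the Cayley transforms of the Riccati equation used by Atkinson and by Clark and Gesztesy [5], and in Langer's use of the reciprocal of a sum of Herglotz functions [8, §3]. What we add is the identity (1.5) and the observation that the elementary bound (1.6) suffices to finish the proof.

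Section 5 is not needed for Theorem 1.1. It derives from (1.3) the formula of [7] for $A$ in terms of the spectral measure, as an identity of distributions for $\alpha<b$.

## 2. The kernel $K$

Fix a finite-valued Borel representative of $q$. Let $D=\{(\alpha,t)\mid0\le\alpha\le t<b\}$ and $P(t)=\int_0^tQ(\tau)\,d\tau$. For $G$ continuous on $D$, define

$$(TG)(\alpha,t)=\int_0^\alpha q(t-\beta)G(\beta,t)\,d\beta=\int_{t-\alpha}^tq(x)G(t-x,t)\,dx.$$

By the second expression and dominated convergence, $TG$ is continuous on $D$. Also,

$$|(TG)(\alpha,t)|\le Q(t)\max_{0\le\beta\le t}|G(\beta,t)|.\tag{2.1}$$

**PROPOSITION 2.1.** *There is a real continuous function $K$ on $D$ with*

$$K(\alpha,t)=\int_\alpha^t\big[q(\tau)-(TK)(\alpha,\tau)\big]\,d\tau,\qquad|K(\alpha,t)|\le Q(t)e^{P(t)}.\tag{2.2}$$

*The value $K(\alpha,t)$ involves $q$ only on $[0,t]$.*

*Proof.* Set $K_0(\alpha,t)=\int_\alpha^tq(\tau)\,d\tau$ and $K_{n+1}(\alpha,t)=-\int_\alpha^t(TK_n)(\alpha,\tau)\,d\tau$. We claim that $|K_n(\alpha,t)|\le Q(t)P(t)^n/n!$. This is clear for $n=0$. If it holds for $n$, then (2.1) and the monotonicity of $Q=P'$ give

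$$|K_{n+1}(\alpha,t)|\le Q(t)\int_0^tP'(\tau)\frac{P(\tau)^n}{n!}\,d\tau=Q(t)\frac{P(t)^{n+1}}{(n+1)!}.$$

So $K=\sum_{n\ge0}K_n$ converges uniformly on compact subsets of $D$ and has the stated properties. $\square$

Now define

$$B(\alpha,t)=q(t)-(TK)(\alpha,t),\qquad A(t)=B(t,t).\tag{2.3}$$

The function $(A-q)(t)=-(TK)(t,t)$ is continuous. By (2.1) and (2.2), it is bounded in absolute value by $Q(t)^2e^{P(t)}$, and $P(t)\le tQ(t)$. This proves every assertion of Theorem 1.1 except (1.3).

*Remark.* The Goursat kernel of [2], [11] is $w(x,s)=-\frac12K(\frac{s-x}2,\frac{s+x}2)$.

## 3. Integrating over a triangle

By (2.2) and (2.3), $K$ is absolutely continuous in $t$ for each $\alpha$, and $B$ is absolutely continuous in $\alpha$ for each $t$. They satisfy

$$\partial_tK=B,\qquad K(\alpha,\alpha)=0,\tag{3.1}$$

$$\partial_\alpha B=-q(t-\alpha)K,\qquad B(0,t)=q(t),\qquad B(t,t)=A(t).\tag{3.2}$$

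In terms of $h=e^{\kappa x}u$, equation (1.1) becomes

$$h''-2\kappa h'=qh,\qquad\text{that is,}\qquad(e^{-2\kappa x}h')'=e^{-2\kappa x}qh.\tag{3.3}$$

*Proof of Theorem 1.2.* On the triangle $0\le\alpha\le t\le a$, consider

$$\Phi(\alpha,t)=e^{-2\kappa t}\big[B(\alpha,t)h'(t-\alpha)+q(t-\alpha)K(\alpha,t)h(t-\alpha)\big].$$

It is integrable, being bounded by a constant times $1+|q(t)|+|q(t-\alpha)|$. By (3.1)–(3.3), it is a derivative in each variable:

$$\Phi=\partial_t\big[e^{-2\kappa t}K(\alpha,t)h'(t-\alpha)\big]=-\partial_\alpha\big[e^{-2\kappa t}B(\alpha,t)h(t-\alpha)\big].$$

Each bracket is absolutely continuous in the variable being differentiated. Integrating first over $t\in[\alpha,a]$ gives

$$\iint\Phi=e^{-2a\kappa}\int_0^aK(\alpha,a)h'(a-\alpha)\,d\alpha.$$

Integrating first over $\alpha\in[0,t]$, and then using (3.3), gives

$$\iint\Phi=\int_0^ae^{-2\kappa t}\big[q(t)h(t)-A(t)h(0)\big]\,dt=e^{-2a\kappa}h'(a)-h'(0)-h(0)\int_0^aA(t)e^{-2\kappa t}\,dt.$$

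The two results agree by Fubini's theorem, and this is (1.5). $\square$

## 4. Using the Herglotz property

The point of this section is that $\kappa$ and $m(-\kappa^2,x)$ lie on opposite sides of the real axis, so their difference cannot be small.

*Proof of Theorem 1.3.* Let

$$v(x)=2\kappa h(x)-h'(x)=\big(\kappa-m(-\kappa^2,x)\big)h(x).$$

By (1.2), $|v|\ge\eta|h|$. By (3.3), $v'=-qh$. Hence $|v'|\le\eta^{-1}|q||v|$, and Gronwall's inequality yields

$$|v(x)|\le e^{Q(x)/\eta}|v(0)|=e^{Q(x)/\eta}|\kappa-m(-\kappa^2)|.$$

Since $|h'|\le2|\kappa||h|+|v|\le(1+2|\kappa|/\eta)|v|$, we obtain (1.6). $\square$

*Proof of Theorem 1.1.* Only (1.3) remains. Write

$$\Delta_a=m(-\kappa^2)+\kappa+\int_0^aA(\alpha)e^{-2\alpha\kappa}\,d\alpha .$$

In $\Sigma_\varepsilon$, both $\eta$ and $\operatorname{Re}\kappa$ are at least $|\kappa|\sin\varepsilon$. So for $|\kappa|\ge1$, (1.5), (1.6), and (2.2) give

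$$|\Delta_a|\le Ce^{-2a\operatorname{Re}\kappa}|\kappa-m(-\kappa^2)|\le Ce^{-2a\operatorname{Re}\kappa}\Big(2|\kappa|+\int_0^a|A(\alpha)|\,d\alpha+|\Delta_a|\Big).$$

Once $Ce^{-2a\operatorname{Re}\kappa}\le\frac12$, the last term can be moved to the left side. Thus

$$|\Delta_a|\le C_a|\kappa|e^{-2a\operatorname{Re}\kappa},\qquad\kappa\in\Sigma_\varepsilon,\ |\kappa|\ge R_a,\tag{4.1}$$

where, by (1.4), $C_a$ and $R_a$ depend only on $\varepsilon$, $a$, and $Q(a)$. This is already the expansion as stated in [7].

To remove the factor $|\kappa|$, choose $a'\in(a,b)$ and apply (4.1) at $a'$. For $|\kappa|\ge R_{a'}$,

$$e^{2a\operatorname{Re}\kappa}|\Delta_a|\le C_{a'}|\kappa|e^{-2(a'-a)\operatorname{Re}\kappa}+\int_a^{a'}|A(\alpha)|e^{-2(\alpha-a)\operatorname{Re}\kappa}\,d\alpha .\tag{4.2}$$

Both terms tend to zero as $\kappa\to\infty$ in $\Sigma_\varepsilon$, the second by dominated convergence. $\square$

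The localization estimate [7, Theorem 1.3], an ingredient of the original proof, is now a consequence.

**COROLLARY 4.1.** *Let $q_j$ be potentials on $(0,b_j)$, $j=1,2$, which agree on $[0,a]$, and let $0<a<a'<\min(b_1,b_2)$. Then*

$$|m_1(-\kappa^2)-m_2(-\kappa^2)|\le Ce^{-2a\operatorname{Re}\kappa},\qquad\kappa\in\Sigma_\varepsilon,\ |\kappa|\ge R,$$

*where $C$ and $R$ depend only on $\varepsilon$, $a$, $a'$, and the numbers $\int_0^{a'}|q_j(x)|\,dx$.*

*Proof.* We have $A_1=A_2$ on $[0,a]$. Apply (4.2) and (1.4) to each potential and subtract the two expansions. $\square$

## 5. The relation between $A$ and $\rho$

We will use three textbook facts (see [6, Ch. 9] and [13, Ch. 9]). Let $\varphi(x,z)$ be the solution of (1.1) with $\varphi(0,z)=0$ and $\varphi'(0,z)=1$.

(i) Extend $m$ by $m(\bar z)=\overline{m(z)}$. There are a real constant $c$ and a positive measure $\rho$, the spectral measure, with $\int(1+\lambda^2)^{-1}d\rho(\lambda)<\infty$ and

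$$m(z)=c+\int_{\mathbb R}\Big[\frac1{\lambda-z}-\frac\lambda{1+\lambda^2}\Big]d\rho(\lambda).$$

(ii) If $y\in L^2((0,b))$ vanishes near $b$, then $\int_{\mathbb R}\big|\int_0^by(x)\varphi(x,\lambda)\,dx\big|^2d\rho(\lambda)=\|y\|_2^2$.

(iii) As $\kappa\to+\infty$, $2\kappa e^{-\kappa x}\varphi(x,-\kappa^2)\to1$, uniformly on compact subsets of $(0,b)$.

Let $a<a'<a''<b$, and take $y=\chi_{[a',a'']}$ in (ii). By (iii), $\int_{a'}^{a''}\varphi(x,-\kappa^2)\,dx\ge e^{a\kappa}$ for large $\kappa$. This gives the classical bound of Marchenko and Levitan (see [10] and the history in [7, §6]),

$$\int_{-\infty}^0e^{2a\sqrt{-\lambda}}\,d\rho(\lambda)<\infty,\qquad a<b.\tag{5.1}$$

For $f\in C_0^\infty(\mathbb R)$, define the entire function

$$S_f(z)=\int_0^\infty f(\alpha)\frac{\sin(2\alpha\sqrt z)}{\sqrt z}\,d\alpha .$$

It satisfies $|S_f(z)|\le Ce^{C|z|^{1/2}}$.

**THEOREM 5.1.** *Let $f\in C_0^\infty((-b,b))$ be odd. Then $S_f\in L^1(d\rho)$ and*

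$$\int_0^bA(\alpha)f(\alpha)\,d\alpha-\tfrac12f'(0)=-2\int_{\mathbb R}S_f(\lambda)\,d\rho(\lambda).\tag{5.2}$$

*In particular, $A(\alpha)=-2\int_{\mathbb R}\lambda^{-1/2}\sin(2\alpha\sqrt\lambda)\,d\rho(\lambda)$ in the sense of distributions on $(0,b)$.*

*Proof.* We may suppose that $f$ is real and supported in $[-s,s]$, where $s<a<b$. Since $f$ is smooth and odd, $S_f(\lambda)$ decreases rapidly as $\lambda\to+\infty$. For $\lambda<0$ we have $|S_f(\lambda)|\le Ce^{2a\sqrt{-\lambda}}$. So $S_f\in L^1(d\rho)$ by (i) and (5.1).

Define a real function $g\in C_0^\infty(\mathbb R)$ by

$$g(\gamma)=\int_0^aA(\beta)f(\gamma+\beta)\,d\beta-\tfrac12f'(\gamma).$$

The left side of (5.2) is $g(0)$. Let $\kappa\to\infty$ along $\arg\kappa=-\frac\pi4$, so that $z=-\kappa^2\to i\infty$. Multiply (1.3) by

$$2\kappa S_f(z)=\int_{\mathbb R}f(\alpha)e^{2\alpha\kappa}\,d\alpha=O(e^{2s\operatorname{Re}\kappa}).$$

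After an integration by parts and a change of variables, we find

$$\begin{aligned}2\kappa S_f(z)m(z)&=-\int_{\mathbb R}g(\gamma)e^{2\gamma\kappa}\,d\gamma+O(e^{-2(a-s)\operatorname{Re}\kappa})\\&=-2\kappa S_g(z)-\int_0^\infty[g(\gamma)+g(-\gamma)]e^{-2\gamma\kappa}\,d\gamma+O(e^{-2(a-s)\operatorname{Re}\kappa})\\&=-2\kappa S_g(z)-\frac{g(0)}\kappa+O(|\kappa|^{-2}).\end{aligned}$$

For nonreal $z$, put

$$E(z)=\int_{\mathbb R}\frac{S_f(\lambda)\,d\rho(\lambda)}{\lambda-z}-S_f(z)m(z)-S_g(z).$$

The computation above and dominated convergence show that

$$\lim_{z\to i\infty}zE(z)=-\int_{\mathbb R}S_f\,d\rho-\tfrac12g(0).\tag{5.3}$$

It therefore suffices to prove that $E\equiv0$.

First, $E$ extends to an entire function. Insert (i) and fix $N$. The part of $\rho$ outside $[-N,N]$ contributes a function analytic in $|z|<N$. The remaining part contributes a multiple of $S_f(z)$ and the entire function

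$$\int_{[-N,N]}\frac{S_f(\lambda)-S_f(z)}{\lambda-z}\,d\rho(\lambda).$$

Second, $E$ has order at most $\frac12$. By (i), $|m(z)|\le C(1+|z|^2)/|\operatorname{Im}z|$, so $|\operatorname{Im}z||E(z)|\le Ce^{C|z|^{1/2}}$. On the circle $|z|=R$ we have $|z^2-R^2|=2R|\operatorname{Im}z|$. The maximum principle for $(z^2-R^2)E(z)$ then gives $|E(z)|\le Ce^{C\sqrt R}$ for $|z|\le R/2$ and $R\ge1$.

Finally, (5.3) and $E(\bar z)=\overline{E(z)}$ show that $E$ tends to zero at both ends of the imaginary axis. By the Phragmén–Lindelöf principle, $E$ is bounded in the left and right half-planes. Liouville's theorem gives $E\equiv0$. $\square$

*Remarks.* 1. In [7, §§4–7], (5.2) is first proven for finite intervals and integrable potentials and then extended by a limiting argument. The idea of forming an entire function of order $\frac12$ and showing that it vanishes is borrowed from Bennewitz's proof of the local Borg–Marchenko theorem [4]. For related results in terms of Krein's transfer function, see [8].

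2. The paper [7] also continues (5.2) past $\alpha=b$ when $b$ is a regular endpoint, and proves a pointwise Abel-summed version for a restricted class of potentials. We have not reproved those supplements.
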